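# Regular subgroups of primitive wreath products in product action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite almost simple primitive permutation group and let $n\ge1$. We prove that $G\wr S_n$, in product action, has a regular subgroup if and only if $G$ has one. This settles, for full wreath products, the product action case left open by Liebeck, Praeger and Saxl. It also completes the determination of the socles of finite primitive groups that contain a regular subgroup.

## 1. Introduction

All groups are finite. If $G\le{\rm Sym}(\Delta)$ has a regular subgroup $R$, then $R^n$ is a regular subgroup of $G\wr S_n$ in its product action on $\Delta^n$. The converse fails for transitive groups. Ding, Dobson, Hujdurović and Wang [DDHW] recently showed that it even fails for automorphism groups of graphs.

The most important case is that of almost simple primitive $G$. Liebeck, Praeger and Saxl [LPS00, Corollary 3] reduced the problem of finding the primitive groups with a regular subgroup to two cases: almost simple groups $G$, and subgroups of the corresponding groups $G\wr S_n$. They solved the first case in [LPS10] (see [BL] for a correction). The second remained open.

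**Theorem 1.** *Let $G$ be an almost simple primitive permutation group and let $n\ge1$. Then $G\wr S_n$, in product action, has a regular subgroup if and only if $G$ has a regular subgroup.*

To our knowledge, the best previous results were the following.

- If $G\wr S_n$ has a regular subgroup, then $G$ has a core-free transitive subgroup [LPS00].
- Primitive groups with an abelian or nilpotent regular subgroup are described in [Li] and [BL].
- Li, Shi, Wang and Xia [LSWX, Lemma 2.5] exclude regular subgroups when every core-free transitive subgroup of $G$ has a unique nonabelian composition factor, of order larger than the degree and satisfying a Sylow condition.
- In [DDHW] the equivalence is proved for transitive groups of degree coprime to $n!$, and for degrees $2p$ and $4p$ when $n=2$. Its graph version is proved there for order $pq$. Here $p$ and $q$ are primes.

**Corollary 2.** *Let $X\le G\wr S_n$ be primitive of product action type, with $G$ almost simple and primitive. If $X$ has a regular subgroup, then $G$ is one of the groups classified in [LPS10, BL]. Conversely, $G\wr S_n$ has a regular subgroup for each of these groups.*

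Primitive groups that are neither almost simple nor of product action type always have regular subgroups. So the socles of primitive groups with a regular subgroup are now known as permutation groups. We do not determine which proper subgroups $X$ of $G\wr S_n$ have one.

**Corollary 3.** *Let $\Gamma$ be a connected vertex-primitive graph with almost simple automorphism group. A Cartesian power of $\Gamma$ is a Cayley graph if and only if $\Gamma$ is.*

Indeed, by [HIK, Theorem 6.8] such a graph is Cartesian-prime and ${\rm Aut}(\Gamma^{\square n})={\rm Aut}(\Gamma)\wr S_n$.

Sections 2 and 3 apply to all transitive groups and do not use the classification of finite simple groups. The main tool is Proposition 2.5, which transfers the problem to a Sylow normalizer, uniformly in $n$. Sections 4–7 combine it with the known factorizations of almost simple groups.

## 2. Admissible actions

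Actions need not be faithful. A subgroup is *semiregular* if its point stabilizers are trivial, and *regular* if it is also transitive. A *derangement* is an element with no fixed point. For a prime $s$, write $a_s=s^{v_s(a)}$ for the $s$-part of $a$. Recall that $v_s(n!)<n/(s-1)$.

**Definition.** A transitive action of $M$ on $\Delta$ is *admissible* if for some $n\ge1$ there is $B\le M^n$ such that:

1. $B$ projects onto each factor;
2. $B$ is semiregular on $\Delta^n$, and its number of orbits divides $n!$;
3. $B$ is invariant under a subgroup of ${\rm Aut}(M)\wr S_n$ that is transitive on the factors.

The following lemma is a variant of [LPS00, Proposition 2.5].

**Lemma 2.1.** *If $G\wr S_n$ has a regular subgroup $R$, then $G$ has an admissible subgroup.*

*Proof.* Choose $n$ minimal. Then $R$ is transitive on coordinates: if it preserved a proper nonempty set $I$ of them, the stabilizer of a point of $\Delta^{I^c}$ would be regular on $\Delta^I$.

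Put $B=R\cap G^n$. Its projections are conjugate in $G$, so after conjugating by $G^n$ they all equal one subgroup $M$. Conditions 1–3 hold. If $M$ has $u$ orbits, then $R/B$ is transitive on the $u^n$ orbits of $M^n$. Thus $u^n\mid n!$, so $u=1$. ∎

From now on $M$ is admissible, $d=|\Delta|$ and $\alpha\in\Delta$.

**Lemma 2.2.** *Let $Y$ be a Sylow subgroup of $M$, or a complement to a normal Sylow subgroup. Let $\pi$ be the set of primes dividing $|Y|$. Then $Y$ is admissible on an orbit of length $d_\pi$. In particular, if $S$ is a normal Sylow subgroup, then $M/S$ is admissible on the $S$-orbits.*

*Proof.* Let $D$ be a Hall $\pi$-subgroup of $B$. The Hall subgroups involved exist and are conjugate, by the Sylow or Schur–Zassenhaus theorem. After conjugating $B$ in $M^n$, all projections of $D$ equal $Y$.

On the $n$th power of the chosen orbit, $D$ is semiregular with $(d^n/|B|)_\pi$ orbits. Each automorphism in condition 3 can be adjusted by an element of $B$ so that it fixes $D$, and hence $Y^n$. ∎

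Part (a) of the next lemma extends [DDHW, Theorem 3.1].

**Lemma 2.3.** *Let $S\ne1$ be a Sylow $s$-subgroup of $M$.*

(a) *$S$ contains a derangement of order $s$, and so does $S'$ if $S'\neq1$. In particular, every prime divisor of $|M|$ divides $d$.*

(b) *If $X\le S$ contains no derangement of order $s$, then $|X|\le|M_\alpha|_s$.*

(c) *$M$ satisfies every law of the permutation group $M^\Delta$.*

*Proof.* Take $D\le S^n$ as above. An element of order $s$ in $D$, or in $D'$, has a coordinate that is a derangement. This gives (a).

In (b) we have $D\cap X^n=1$, so
$$|X|^n\le|S^n:D|\le |M_\alpha|_s^n\,(n!)_s<(s|M_\alpha|_s)^n.$$
For (c), $B$ embeds in $(M^\Delta)^n$ and maps onto $M$. ∎

Call $K\trianglelefteq M$ *removable* if $K$ is semiregular and $M/K$ is admissible on the $K$-orbits. The point stabilizers of $M$ and $M/K$ are then isomorphic, and the preimage of a regular subgroup of $M/K$ is regular.

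Suppose $K$ is characteristic and $B$ contains the copy of $K$ in one factor. Then $K^n\le B$ by condition 3, and $B/K^n$ shows that $K$ is removable.

**Lemma 2.4.** *For each odd prime $r$ there are normal subgroups $F,\tilde F$ of $M$ such that $|F|_r|\tilde F|_r\ge d_r^2$ and every characteristic subgroup of $M$ contained in $[F,\tilde F]$ is removable.*

*Proof.* Let $B_i$ consist of the elements of $B$ that are trivial in all coordinates before $i$. Let $\tilde B_i$ consist of those trivial in all coordinates after $i$. Their $i$th projections $F_i,\tilde F_i$ are normal in $M$, and
$$\prod_i|F_i|=|B|=\prod_i|\tilde F_i|.$$
Hence $\sum_i v_r(|F_i||\tilde F_i|)>2nv_r(d)-n$, so some term is at least $2v_r(d)$. For this $i$, the subgroup $[B_i,\tilde B_i]$ of $B$ is the copy of $[F_i,\tilde F_i]$ in the $i$th factor. ∎

Call an odd prime $r$ *good* if $r\nmid|M_\alpha|$. By Lemma 2.3(a), **an odd prime for which $M$ has cyclic Sylow subgroups is good.** Write $O^{r'}(M)$ for the subgroup generated by the $r$-elements.

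**Proposition 2.5.** *If $r$ is good, then $K=O^{r'}(M)$ is removable. In particular, $|K|$ divides $d$. Moreover, $M/K$ is a quotient of $N_M(S)/S$, where $S$ is a Sylow $r$-subgroup.*

*Proof.* Since $|M|_r=d_r$, both subgroups in Lemma 2.4 contain $K$. So $K'$ is removable. Now $K/K'$ is a semiregular normal Sylow subgroup of $M/K'$, and is removable by Lemma 2.2. The last assertion is the Frattini argument. ∎

## 3. Admissible groups with regular subgroups

**Lemma 3.1.** *If $d\le4$, then $M$ has a regular subgroup.*

*Proof.* By Lemma 2.3, $M$ has prime power order and exponent dividing $d$. An element inducing a $d$-cycle therefore generates a regular subgroup. If there is no such element, then $M^\Delta$ is the Klein four-group. Then $M$ is elementary abelian, so $M_\alpha$ has a complement. ∎

An $s$-group is *modular* if any two of its subgroups permute. For odd $s$ we use the following results of Iwasawa and Baer; see [Sch, §§2.3, 2.5] and [Hu, III.10].

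- The modular $s$-groups are the groups $C\langle g\rangle$, where $C$ is abelian and $g$ acts on $C$ by a power map. They include the metacyclic $s$-groups.
- Their subgroup lattices are isomorphic to those of abelian $s$-groups.
- They are regular in the sense of P. Hall. So the $s^j$th powers form a subgroup $\mho_j$, the elements of order dividing $s^j$ form a subgroup $\Omega_j$, and the $s^j$th roots of an element of $\mho_j$ form a coset of $\Omega_j$.

**Lemma 3.2.** *Let $S$ be a normal Sylow $s$-subgroup of $M$ that is abelian, or modular of odd order. Let $Y\le M$ be an $s'$-subgroup with $SY$ supersolvable. Then $S_\alpha$ has a $Y$-invariant complement in $S$.*

*Proof.* Put $V=\Omega_1(S)$ and $V_j=V\cap\mho_j(S)$. Each $V_j$ is a vector space spanned by eigenvectors of $Y$. Working downwards in $j$, choose eigenvectors $u_i$ and vectors $w_i\in S_\alpha$ such that, for every $j$:

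- the $u_i$ in $V_j$ give a basis of $V_j/(V_j\cap S_\alpha)$;
- the $w_i$ in $V_j$ give a basis of $V_j\cap S_\alpha$.

Embed each of these vectors in a cyclic subgroup of largest possible order.

The subgroup containing $u_i$ can be chosen $Y$-invariant. To see this, lift the eigenvalue character of $u_i$ to a homomorphism $\lambda:Y\to\mathbb Z_s^\times$ into the $s$-adic units. Then $x*y=(x^y)^{1/\lambda(y)}$ is an action of $Y$ on the set $S$. It preserves the coset of $s^j$th roots of $u_i$. Take a characteristic series of $\Omega_j(S)$ whose factors are elementary abelian and central in $S$. On each successive fibre of the coset, $Y$ acts affinely, so it has a fixed point by coprimality. This produces a root generating a $Y$-invariant subgroup.

Let $S_0$ and $X$ be generated by the cyclic subgroups containing the $u_i$ and the $w_i$, respectively. In an abelian group, cyclic subgroups chosen in this way form a direct decomposition. The lattice isomorphism therefore gives
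$$|S|=|S_0||X|,\qquad \Omega_1(S_0)=\langle u_i\rangle_i,\qquad \Omega_1(X)=V\cap S_\alpha .$$
Thus $S_0\cap S_\alpha=1$, and $|X|\le|S_\alpha|$ by Lemma 2.3(b). So $S_0$ is a complement. ∎

**Lemma 3.3.** *If $M$ is an abelian or metacyclic $2$-group, then it has a regular subgroup.*

*Proof.* The abelian case is Lemma 3.2. So let $M=\langle x\rangle\langle y\rangle$ be nonabelian, with $\langle x\rangle$ normal.

Suppose that $a=x^iy^j\in M_\alpha\setminus\Phi(M)$. If $j$ is odd, then $M=\langle a\rangle\langle x\rangle$. Otherwise $\langle a,y^2\rangle=\langle x,y^2\rangle$ is powerful, so it equals $\langle a\rangle\langle y^2\rangle$ [DDMS, Corollary 2.8]. Then $M=\langle a\rangle\langle y\rangle$. In both cases some cyclic subgroup is transitive, and it is regular by Lemma 2.3(c).

Now suppose that $M_\alpha\le\Phi(M)$. Since $B$ has fewer than $2^n$ orbits, its image in $(M/\Phi(M))^n$ has order greater than $2^n$. Apply the two filtrations from Lemma 2.4 to this image. For some $i$ we get $|F_i||\tilde F_i|\ge8$. Hence there are $b,c\in B$ such that $\langle b_i,c_i\rangle=M$, while for each $j\ne i$ one of $b_j,c_j$ lies in $\Phi(M)$.

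As $M'/\Phi(M')$ has order 2, the commutator $[b,c]$ maps to the $i$th basis vector of $(M'/\Phi(M'))^n$. Condition 3 now gives $B'=(M')^n$. So $M'$ is removable, and the abelian case applies. ∎

Call a group *tame* if it is supersolvable and its Sylow subgroups of odd order are modular. Call it *very tame* if, in addition, its Sylow 2-subgroups are abelian or metacyclic. Both classes are closed under subgroups and quotients. Metacyclic groups are very tame, as are supersolvable groups with abelian Sylow subgroups.

A good prime $r$ is *(very) tame* if $N_M(S)/S$ is (very) tame for a Sylow $r$-subgroup $S$.

**Proposition 3.4.** *Suppose that $M$ is tame or has a tame prime. Then $M$ has a transitive subgroup $M_1\ge M^{(\infty)}$ whose point stabilizers are $2$-groups. If the group or the prime is very tame, or if $8\nmid d$, then $M$ has a regular subgroup.*

*Proof.* By Proposition 2.5 we may assume that $M$ is tame. For 2-groups, use Lemmas 3.1 and 3.3.

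Otherwise the Sylow subgroup $S$ for the largest prime is normal and has odd order. By Lemma 2.2 and induction, a complement to $S$ has a subgroup $Y$ with the required property on the $S$-orbits. With $S_0$ from Lemma 3.2, the subgroup $S_0Y$ has the required property on $\Delta$. ∎

Call a group $N$ *toral* if it has an abelian normal subgroup $C$ such that:

- $N/C$ is abelian with cyclic odd part;
- the odd part $O(C)$ is a product of cyclic normal subgroups of $N$;
- each element of odd order acts on $C$ by a power map.

Then $N/O(C)$ is nilpotent, and Iwasawa's description shows that $N$ is tame. It is very tame if $|C|$ is odd.

In our applications, $C$ is a torus in a group of Lie type. It is cyclic, or is built from an extension field and at most one further block of dimension at most 2. The group $N/C$ is generated by Galois automorphisms and dualities, and its elements of odd order act as powers of the Frobenius map. In characteristic 2, $|C|$ is odd.

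## 4. Setting up the proof

Let $G$ be almost simple and primitive, with socle $T$ and point stabilizer $H$. Let $M\le G$ be admissible. By Lemma 2.1, it suffices to show that $G$ has a regular subgroup.

For groups of Lie type write $q=p^f$. Let $r_j$ be a primitive prime divisor of $p^{fj}-1$, so that $r_j\equiv1\pmod{fj}$. By Zsigmondy's theorem it exists for $fj\ge2$, unless $p^{fj}=64$, or $fj=2$ and $p$ is a Mersenne prime. For $q=4$ we set $r_3=7$.

Some odd prime divisor of $|T|$ has cyclic Sylow subgroups in ${\rm Aut}(T)$. For alternating groups use Bertrand's postulate, and for sporadic groups use [At]. For Lie type use a primitive prime divisor for the cyclotomic factor of $|T|$ of largest index. In Zsigmondy's exceptions use $p$ for $L_2(p)$, and one of $5,7,31$ otherwise.

So if $T\le M$, Proposition 2.5 makes $T$ regular. We may therefore assume that $T\not\le M$.

Put $G^*=MT$. Choose maximal subgroups $A\ge M$ and $\hat H\ge H\cap G^*$ of $G^*$. Both are core-free, and $G^*=A\hat H$. We use the following published results.

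**(F1)** The maximal factorizations of almost simple groups are listed in [LPS90, Theorems A–D, Tables 1–6], with the corrections collected in [GLWX, §2.2]. We call these lists *the tables* and use their notation. The classical tables are reproduced in [LX, Appendix A].

**(F2)** The factorizations with a solvable factor are listed in [LX, Theorem 1.1]. For classical groups with exactly one solvable factor, they appear in Tables 1.1 and 1.2 there.

**(F3)** Suppose a classical almost simple group is a product of two nonsolvable core-free subgroups, and every prime dividing the order of their intersection divides the order of the Schur multiplier of $T$. If the characteristic is odd, then $T$ is $\Omega_7(3)$ or $U_4(3)$. For $U_4(3)$, the intersection has order divisible by 3. This is the near-exact factorization theorem of [LWX, §§1, 3].

**(F4)** Hering's theorem [Lie, Appendix 1] says that a subgroup of $GL_k(p)$ transitive on nonzero vectors satisfies one of the following.

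- It lies in $\Gamma L_1(p^k)$.
- It has a normal subgroup $SL_a(p^{k/a})$, $Sp_a(p^{k/a})$ or $G_2(2^{k/6})'$.
- It is $A_6$ or $A_7$, and $p^k=2^4$.
- It has a normal subgroup $Q_8$ or $SL_2(5)$ with $k=2$ and $p$ odd; or $2^{1+4}$ or $SL_2(5)$ with $p^k=3^4$; or $SL_2(13)$ with $p^k=3^6$. We call these groups *exceptional*.

Facts about particular groups and their maximal subgroups come from [At, BHR]. The regular subgroups quoted for particular groups are listed in [LPS10, Tables 16.1–16.3], [BL, Theorem 3] and [LWX, Theorem 1.2].

## 5. Nonclassical groups and $L_2(q)$

### Alternating groups

Let $T=A_c$. In the natural action, $G$ has a regular subgroup unless $G=A_c$ and $c\equiv2\pmod4$. In that case no involution is a derangement, contrary to Lemma 2.3(a). For the other actions assume $c\ge7$, treating $A_5$ and $A_6$ as $L_2(5)$ and $L_2(9)$.

Suppose $\Delta$ consists of the $k$-subsets, with $2\le k<c/2$. By [LW], $M$ is $(k-1)$-transitive, and is $k$-transitive if $k\ge5$. In particular $k\le5$.

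- If $k$ is even, every involution fixes a $k$-set, so $|M|$ is odd and $k=2$. By [Ka], $c\equiv3\pmod4$ is a prime power. The maps $x\mapsto a^2x+b$ then form a regular subgroup of $T$.
- If $k\in\{3,5\}$, every element of order $k$ fixes a $k$-set, so $k\nmid|M|$. Thus $k=3$, and $M$ is $AGL_1(8)$ or $A\Gamma L_1(32)$ by [Ka]. Both are regular.

Now let $H$ be transitive on the $c$ letters. If $c\le10$, then 7 is very tame unless $7\mid|H|$. If $7\mid |H|$, then either $c\le8$ and 5 is very tame, or $(G,H)=(A_9,P\Gamma L_2(8))$, which has a regular subgroup.

If $c\ge11$, then [LPS90, Theorem D] gives $A_{c-k}\le M\le S_{c-k}\times S_k$, where $k\le5$ and $H$ is $k$-homogeneous. For $k\le3$, a prime in $(c/2,c-3]$ shows that $A_{c-k}$ is removable, and the quotient is very tame.

For $k\ge4$, $H$ is one of $M_{11}$, $M_{12}$, $P\Gamma L_2(32)$, $M_{23}$, $M_{24}$. In the first three cases $T$ has a regular subgroup. In the last two, the prime 17 makes $A_{c-k}$ semiregular. This is impossible, because $H$ has an involution fixing at least seven letters.

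### Sporadic groups

The table lists the socles that occur in (F1), together with primes whose Sylow normalizers in ${\rm Aut}(T)$ are very tame. We are done unless $|H|$ is divisible by all the listed primes. This leaves the last column.

| $T$ | primes | remaining $H\cap T$ |
|---|---|---|
| $M_{11}$ | 11 | $L_2(11)$ |
| $M_{12}$ | 11 | $M_{11}$, $L_2(11)$ |
| $M_{22}$ | 7, 11 | none |
| $M_{23}$ | 7, 23 | none |
| $M_{24}$ | 7, 23 | $M_{23}$ |
| $J_2$ | 7 | $U_3(3)$ |
| $HS$ | 11 | $M_{22}$ |
| $He$ | 17 | $Sp_4(4).2$ |
| $Ru$ | 29 | $L_2(29)$ |
| $Suz$, $Fi_{22}$ | 11, 13 | none |
| $Co_1$ | 23 | $Co_2$, $Co_3$ |

In $M_{11}$ of degree 12, no involution is a derangement. The natural actions of $M_{12}$ and $M_{24}$ have regular subgroups, as does the primitive action of $M_{12}$ of degree 144.

In the other action of $M_{12}.2$ of degree 144, we have $H\cap T<M_{11}$. The centre of a Sylow subgroup $3^{1+2}$ then has fixed points. Every subgroup of order 9 contains such a centre, so $|M|_3=27$. This contradicts Lemma 2.3(a).

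For $J_2$ and $HS$ we have $d=100$, so $M$ is a $\{2,5\}$-group. If $|M|_5=25$, use Proposition 2.5 and Lemma 3.1. Otherwise $T=HS$, and the maximal subgroups show that $S=5^{1+2}$ is normal in $M$. By Lemmas 2.2 and 3.1, some $Y\le M$ of order 4 is regular on the $S$-orbits. It acts diagonalizably on $S/S'$, and $S_\alpha\ne S'$ by Lemma 2.3(a). So some $Y$-invariant subgroup $S_0$ of order 25 avoids $S_\alpha$, and $S_0Y$ is regular.

For $He$, the prime 7 is very tame, with $N_M(S)/S\le S_3\times C_6$. For $Ru$, $M$ has index at most 3 in ${}^2F_4(2)$. Then $|O^{13'}(M)|=|{}^2F_4(2)'|>d$, which is impossible.

For $Co_1$, either $M\le3.Suz.2$ or $M\le(A_4\times G_2(4)).2$. In the first case 13 is very tame. In the second, $5\cdot7\cdot13$ divides $|M|$, so $O^{13'}(M)$ involves $G_2(4)$. This is impossible because $|G_2(4)|>d$.

### Exceptional groups of Lie type

By the tables, $T$ is $G_2(3^f)$, $G_2(4)$ or $F_4(2^f)$. Use $r_3,r_6$ for $G_2$, and $r_8,r_{12}$ for $F_4$. The Sylow normalizers are toral, with cyclic tori of odd orders $q^2\pm q+1$, $q^4+1$ and $q^4-q^2+1$. No factor in the tables has order divisible by both primes, so one of them is very tame.

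### The groups $L_2(q)$, $q\ge5$

On the projective line, $T$ has a regular cyclic or dihedral subgroup unless $q\equiv1\pmod4$. In that case $r_2$ is very tame. In any other action with $q=p$, the prime $p$ is very tame.

For $f\ge2$, the prime $r_2$ is very tame whenever it divides $d$. The tables leave the natural action of $A_6$, treated above, and the actions with dihedral $H\cap T$ and $d=q(q-1)/2$.

- If $q$ is even, then $r_1$ is very tame (take 7 when $q=64$).
- If $q\equiv3\pmod4$, then a Borel subgroup of $T$ is regular.
- If $q\equiv1\pmod4$, then every involution of $PGL_2(q)$ has a fixed point. Lemma 2.3(b), applied to a Sylow 2-subgroup of $M\cap PGL_2(q)$, gives $d_2\le f_2$. But $d_2\ge2f_2$.

## 6. Actions on nonsingular points

We next treat three families for which the choice of a suitable prime depends on $M$. Let $V$ be the natural module, let $m$ be even, and put $Q=q^{m/2}=p^t$.

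**(I)** $T=P\Omega^+_{2m}(q)$ with $m\ge4$, acting on an orbit of nonsingular points. Here $d=q^{m-1}(q^m-1)/(2,q-1)$.

**(II)** $T=Sp_{2m}(q)$ with $q$ even and $Q\ge4$, acting on the quadratic forms of minus type. Here $d=q^m(q^m-1)/2$.

**(III)** $T=\Omega_{2m+1}(q)\neq\Omega_5(3)$ with $q$ odd, acting on the points whose perpendicular space has minus type. Here $d=q^m(q^m-1)/2$.

**Proposition 6.1.** *In these cases $G$ has a regular subgroup. If $d\ne120$, then $M$ itself has one, except possibly when $T=\Omega_8^+(4)$ and $M\not\le T$.*

If $d=120$ and $G\ne Sp_4(4)$, then $G$ has a regular subgroup $S_5$. We exclude those groups for the rest of the section.

In (II), taking traces identifies $\Delta$ with the forms of minus type over $\mathbb F_2$, so $G\le Sp_{4t}(2)$. If $\kappa$ has plus type over $\mathbb F_2$, then $v\mapsto\kappa+(v,\cdot)$ identifies its nonsingular vectors with $\Delta$. We also use that the permutation characters of $Sp_{2k}(2)$ on all quadratic forms and on all vectors agree [In]. In particular, every element fixes a form.

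**Lemma 6.2.** *If $M\le Sp_{4t}(2)$ preserves a decomposition $V=V_1\perp V_2$ into subspaces of equal dimension, then $M$ has a regular subgroup.*

*Proof.* Write $\Delta=(\Delta_1^+\times\Delta_2^-)\cup(\Delta_1^-\times\Delta_2^+)$, according to the types of the restrictions. The stabilizer $M_0$ of $V_1$ has index 2 and is transitive on each part. So it has two orbits on the forms on $V_i$, and is therefore transitive on $V_i\setminus\{0\}$.

The groups in (F4) that lie in $Sp(V_i)$ are almost simple, with socle $X_i$ of type $Sp_a(2^b)'$ or $G_2(2^b)'$. Thus $M^{(\infty)}$ is $X_1\times X_2$ or a diagonal subgroup.

In the first case, $B^{(\infty)}$ is a direct product of simple groups. A simple factor projects, in each of the $n$ coordinates, into $X_1$ or into $X_2$. Every element of $X_1\cup X_2$ fixes a point of $\Delta$, so this contradicts the semiregularity of $B$.

In the diagonal case, $M_0$ is faithful on $V_1$. A primitive prime divisor of $2^{2t}-1$ (or 7 if $t=3$) is then good, so $M^{(\infty)}$ is removable. The odd part of its order divides $Q^2-1$, which forces $M^{(\infty)}\cong SL_2(Q)$. Now $M_0/M^{(\infty)}$ is cyclic, so $M/M^{(\infty)}$ is metacyclic and Proposition 3.4 applies. ∎

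**Lemma 6.3.** *If $p^{2t}-1$ has no primitive prime divisor, then $M$ has a regular subgroup.*

*Proof.* First let $T=\Omega_5(p)$, with $p$ a Mersenne prime. By the tables, $M$ lies in a parabolic subgroup $U{:}GL_2(p)$. An involution of $U{:}SL_2(p)$ is $-1$ on a nondegenerate 4-space, so it fixes a point of $\Delta$. Lemma 2.3(b) gives $d_2\le(p-1)_2=2$, which is false.

Otherwise $Q=8$ and $d=2016$, and $M\le Sp_{12}(2)$ is a $\{2,3,7\}$-group.

Suppose $|M|_7=7$. A Sylow 7-subgroup $S$ fixes no form of minus type, and hence fixes no nonzero vector. Therefore $N_M(S)/S$ is a $7'$-subgroup of $P\Gamma L_2(8)\times C_2$. It lies in $(9{:}6)\times C_2$ or in $(2^3{:}3)\times C_2$. The first group is very tame. In the second case, applying Proposition 2.5 for 7 and then for 3 leaves an abelian group.

Suppose $49\mid|M|$. By the tables, $M$ lies in $P_6$, $Sp_6(2)\wr S_2$, $Sp_4(8).3$ or $O^+_{12}(2)$. Apply the tables again to the last two groups, and to $L_6(2).2<O_{12}^+(2)$, keeping only factors of order divisible by 49. We find that Lemma 6.2 applies or $M\le P_6$.

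In the latter case, (F4) gives $GL_2(8)\le M/O_2(M)\le\Gamma L_2(8)$. Thus $|M|_3\le27$, while $d_3=9$. Both subgroups in Lemma 2.4 for $r=3$ then have order divisible by 3, so they contain $M^{(\infty)}$. Hence $M^{(\infty)}$ is removable, with at most four orbits. Apply Lemma 3.1. ∎

Now let $r$ be a primitive prime divisor of $p^{2t}-1$. Let $x\in M$ have order $r$, and put $K=O^{r'}(M)$. Put $q_0=q$ in (I) and $q_0=2$ in (II). Since $q_0\le\sqrt Q$,
$$Q/q_0\ \text{ divides }\ t\quad\Longrightarrow\quad (Q,q_0)=(4,2)\text{ or }(16,4).\tag{1}$$

**Lemma 6.4.** *In (I) or (II), suppose that $M$ preserves an $\mathbb F_Q$-structure on $V$ and a plus-type quadratic form $\kappa:V\to\mathbb F_Q$, up to field automorphisms and $\mathbb F_q$-scalars. Suppose also that $\Delta$ is identified with $\{\pm v:{\rm Tr}_{Q/q_0}\kappa(v)=1\}$. Then Proposition 6.1 holds.*

*Proof.* The $Q/q_0$ values of $\kappa$ on $\Delta$ must be permuted transitively by field automorphisms. So (1) applies, and $M$ induces all of ${\rm Aut}(\mathbb F_Q)$. This rules out $G=Sp_4(4)$. Hence $T=\Omega_8^+(4)$ and $M\not\le T$.

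Identify $(V,\kappa)$ with the $2\times2$ matrices over $\mathbb F_{16}$ and the determinant. Since $O_4^+(16)\le T$, the group $MT$ contains the entrywise Frobenius map $\phi$. Let $SL_2(16)$ act by left multiplication. Then $SL_2(16)\langle\phi\rangle$ is regular, because $\langle\phi\rangle$ is regular on the roots of $z^4+z+1$. ∎

**Lemma 6.5.** *Proposition 6.1 holds if $M\le P_m$.*

*Proof.* Let $E$ be the $m$-space fixed by $P_m$, and let $U$ be the unipotent radical. The Sylow $r$-subgroups of $P_m$ are cyclic, so $K$ is removable.

Each element of $\Delta$ determines a point of $V/E^\perp\cong E^*$. In (II), it does so by restriction to $E$, where the form is the square of a nonzero linear form. So the group $\bar M$ induced on $V/E^\perp$, with scalars included, is transitive on nonzero vectors.

Put $\bar K=O^{r'}(\bar M)$. Modulo scalars, the $p'$-part of $|\bar K|$ divides $Q^2-1$. By (F4), $\bar K$ is cyclic or $SL_2(Q)$, or $\bar M$ is exceptional.

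*Case (III).* The element $x$ is irreducible on $U/U'$. If $M\cap U\not\le U'$, then $U=[U,x]\le K$, although $|U|>d_p$. So $M\cap U\le U'$.

Thus $M$ induces no translations on the affine space of nonsingular points of $E^\perp$. In all the cases above, the centre of $\bar K$ has a nontrivial $p'$-subgroup. By coprimality and irreducibility, this subgroup has a unique fixed point $\langle u\rangle$ in the affine space. So $M$ fixes $\langle u\rangle$. But $u^\perp$ contains some and not all points of $\Delta$, a contradiction.

*Cases (I) and (II).* Here $d_p=Q^2/q_0$. Every nontrivial irreducible $\mathbb F_p$-module for a cyclic $r$-group has order at least $Q^2$. Since $[M\cap U,K]\le K$, it follows that $K$ centralizes $M\cap U$.

The group $U$ consists of alternating or symmetric forms on $V/E$, which we identify with $\mathbb F_{Q^2}$ using $x$. The forms fixed by $x$ are
$$(u,w)\mapsto {\rm Tr}_{Q^2/q}(\lambda uw^Q),\qquad \lambda^Q=-\lambda .$$
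Hence $|M\cap U|\le Q$, and these forms vanish on every $\mathbb F_Q$-line.

If $\bar M$ is exceptional, then $q=3$ and $Q^2/3=d_3\le|M|_3\le3Q$. So $Q=9$, $d=1080$, and 3 is good. Also $20$ divides $|K|$. Applying Proposition 2.5 for 5 and then for 3 leaves degree at most 2, and Lemma 3.1 applies.

If $\bar K$ is cyclic, then $K$ is abelian and $\langle x\rangle\trianglelefteq M$. On $V$ we have $\mathbb F_q[x]\cong\mathbb F_{Q^2}$. In (II), $x$ fixes a unique quadratic form, which has plus type and is fixed by $M$. In both cases, the invariant quadratic form is the trace of $\kappa(v)=h(v,v)$ for a unique Hermitian form $h$ over $\mathbb F_{Q^2}$. So Lemma 6.4 applies.

Finally, let $\bar K=SL_2(Q)$. Then $K$ has at most $Q/q_0$ orbits. By Lemma 3.1 we may assume $Q/q_0>4$, and hence $Q>9$.

Choose an $\mathbb F_Q$-line $\ell=W/E$, and put $V_0=W/W^\perp$. The stabilizer $M_\ell$ is transitive on the elements of $\Delta$ lying over $\ell$. So it is transitive on the corresponding set of nonsingular points or minus-type forms of $V_0$. The size of this set is divisible by $Q/q_0$.

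By the description above, $M\cap U$ acts trivially on $V_0$. So the root subgroup of $\bar K_\ell$ acts on $V_0$, through bilinear forms on $\ell$. A diagonal element acting as $z$ on $\ell$ has eigenvalue $z^2$ on the root subgroup, and eigenvalues $z^{-p^i-p^j}$ on the forms. A nontrivial action would therefore require
$$Q-1\mid 2+p^i+p^j\quad\text{for some }0\le i,j<t.$$
For odd $p$, the right side is at most $2+2Q/3<Q-1$. For $p=2$, it would equal $Q-1$, forcing $Q=8$.

So the root subgroup acts trivially on $V_0$. As $\bar M\le\Gamma L_2(Q)$, it follows that $Q/q_0$ divides $t$. This contradicts (1). ∎

The next lemma concerns arbitrary primitive actions, and is also used in Section 7.

**Lemma 6.6.** *Let $q$ be odd. Let $T$ be $U_{2m}(q)$ with $m\ge2$, or an orthogonal group of dimension at least $7$ other than $\Omega_7(3)$, or $L_{2m}(q)$ with $m\ge2$ and $G^*\not\le P\Gamma L_{2m}(q)$. If $M$ has a tame prime, then it has a regular subgroup.*

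*Proof.* By Proposition 3.4 we may assume $8\mid d$. We also have $G=M_1H$, where $M_1\ge M^{(\infty)}$ and $M_1\cap H$ is a 2-group. The Schur multiplier of $T$ has even order, so (F3) shows that $M$ or $H$ is solvable.

Apply (F2). For these socles exactly one factor is solvable. The linear entries force $G^*\le P\Gamma L_{2m}(q)$. This leaves rows 6–9 of Table 1.1 and rows 20, 24, 27, 28 of Table 1.2. In each of them, comparing orders shows that the solvable factor has a nontrivial normal $p$-subgroup in $T$. The other factor has order divisible by $p$.

If $H$ is solvable, it is therefore parabolic. Then $p$ divides $|M|$ but not $d$, contrary to Lemma 2.3(a). So $M$ is solvable.

In rows 6–9, [BL, Theorem 1] gives $|M_1|_p\ge q^{2m}$, $q^{m(m+1)/2}$ or $q^m$, for $T=U_{2m}(q)$, $\Omega_{2m+1}(q)$ or $P\Omega^+_{2m}(q)$ respectively. Each bound exceeds $d_p$, a contradiction. In rows 20 and 28, $d$ is 162 or 28431, so $8\nmid d$. Rows 24 and 27 are covered by Lemma 6.5. ∎

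*Proof of Proposition 6.1.* We are done if $M\le P_m$. We are also done if $M$ lies in a group whose Sylow $r$-subgroups are cyclic with toral normalizer: use Proposition 3.4 for even $q$, and Lemma 6.6 for odd $q$. Call such an overgroup *harmless*.

**Case (III).** The only other possibilities for $A$ are the types $PSp_6(q)$ with $m=6$, and $F_4(q)$ with $m=12$. Both are harmless.

**Case (I).** The other types of $A$ are as follows.

(a) *$GL_m(q).2$; $\Omega_9(q)$ with $m=8$; $\Omega_8^-(q^{1/2})$ with $m=4$.* These are harmless.

(b) *$GU_m(q).2$.* Here $M$ is transitive on the nonisotropic points of the unitary space. It does not involve $U_m(q)$, since $r_{2m-2}\nmid d$. By the tables, it lies in the preimage of a subgroup of type $P_{m/2}$, $Sp_m(q)$, $GL_{m/2}(q^2).2$ or $Suz$. The first lies in $P_m$, and the others are harmless.

(c) *$Sp_2(q)\otimes Sp_m(q)$, with $q>2$.* Here $r$ is good. A nonsingular vector $e_1\otimes u+e_2\otimes w$ determines the nondegenerate 2-space $\langle u,w\rangle$. So the image of $M$ in $P\Gamma Sp_m(q)$ is transitive on nondegenerate 2-spaces.

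By the tables, this image contains $PSp_m(q)$ or $G_2(q)$, or $q$ is even and it preserves an $\mathbb F_{q^2}$-structure. (For $m=4$, the groups $O_4^-(q)$ and $Sz(q)$ are intransitive, because they distinguish the secants of an ovoid from its external lines.) The first two possibilities give $|K|_{p'}>Q^2-1$, which is impossible. The third places $M$ in type (g).

(d) *$\Omega_7(q)$, with $m=4$.* The point stabilizer is $G_2(q)$, and $M$ does not contain $\Omega_7(q)$ since $r_6\nmid d$. So $M$ lies in a subgroup $P_1$, $N_1^\pm$ or $N_2^\pm$; for even $q$ these are $P_1$, $O_6^\pm(q)$ and $N_2$ of $Sp_6(q)$. On the spin module, these lie in $P_4$ or in types (a)–(c). When $q=3$ there are also $Sp_6(2)$ and $S_9$, which are treated in (e).

(e) *$\Omega_8^+(2)$, with $(m,q)=(4,3)$.* Here $d=1080$, so $7\nmid|M|$. The point stabilizer $2^6{:}A_7$ lies in a parabolic subgroup of $\Omega_8^+(2)$. By the tables, $M$ lies in $Sp_6(2)\times C_2$, $S_3\times O_6^-(2)$ or $S_9$. In the first two groups, 5 is very tame.

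In the last case, the point stabilizer in $A_9$ or $S_9$ has order dividing 336, so it is intransitive on the nine letters. Hence $M$ is transitive on them. As $M$ contains a 5-cycle, it contains $A_9$, contradicting $7\nmid|M|$.

(f) *$Co_1$, with $(m,q)=(12,2)$.* The point stabilizer is $Co_3$, and Section 5 shows that $M$ has a regular subgroup.

(g) *$O_m^+(q^2)$, with $q$ even.* If $m=4$, use Lemma 6.4. If $m/2$ is odd, this overgroup is harmless. Otherwise $M$ is transitive on the nonsingular $\mathbb F_{q^2}$-points. It does not contain $\Omega^+_m(q^2)$, since $r_{2m-4}\nmid d$. So we repeat the analysis with $(m/2,q^2)$ in place of $(m,q)$, keeping $Q$, $r$ and the admissible action on $\Delta$. The lists in (a)–(d) use only transitivity on points, and a new $P_{m/2}$ lies in an original $P_m$. The process terminates because the dimension decreases.

**Case (II).** The other types of $A$ are $Sp_m(q)\wr S_2$, $Sp_{2m}(q^{1/2})$, $O^+_{2m}(q)$ and $Sp_{2a}(q^b).b$.

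The first is covered by Lemma 6.2, and the second is harmless. The third reduces to (I) over $\mathbb F_2$, or to Lemma 6.4 when $G=Sp_4(4)$. The last is harmless for odd $a$. For even $a$ it is an instance of (II) on the same set $\Delta$, so induction on $m$ applies. ∎

## 7. The remaining classical groups

Assume that $T$ is classical and is not isomorphic to an alternating group or to any $L_2(q)$.

### 7.1. Small groups

The following table includes every odd-dimensional unitary group that occurs in (F1). The listed primes have very tame Sylow normalizers, so we may assume that they all divide $|H|$.

| $T$ | primes | remaining degrees |
|---|---|---|
| $L_6(2)$ | 31 | 63, 2016 |
| $U_3(3)$ | 7 | 36 |
| $U_3(5)$ | 7 | 50 |
| $U_3(8)$ | 7, 19 | none |
| $U_4(2)\cong PSp_4(3)$ | 5 | 27, 36 |
| $U_9(2)$ | 19, 43 | none |
| $Sp_6(2)$ | 5, 7 | 36 |
| $\Omega_8^-(2)$ | 7, 17 | none |
| $\Omega_8^+(2)$ | 7 | 120, 135, 960, 2025, 14400 |

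For $U_3(5)$ we have also used (F2), since there $M\le P_1$ is solvable.

In degrees 27, 63, 120 and 960, $T$ has a regular subgroup. In degrees 36 and 50, every involution of $G$ has a fixed point, contrary to Lemma 2.3(a). The antiflag action of degree 2016 embeds in $O^+_{12}(2)$, so Lemma 6.3 applies.

In degrees 135 and 2025, $M$ is a $\{3,5\}$-group and hence solvable, and (F2) has no such factorization. In degree 14400, $H\cap T=G_2(2)$ and 5 is good. Divisibility by 25 forces $A\cap T=A_5^2.2^2$, with $|A|\le2d$. So $O^{5'}(M)=A_5^2$ has four orbits, and Lemma 3.1 applies.

### 7.2. The general reduction

For all other socles, use the primes in the next table. Omit $r_{k-1}$ when it does not exist, which happens only for $k=3$ and for $L_7(2)$. The last column lists the factors in (F1) whose order can be divisible by all the chosen primes.

| $T$ | primes | remaining types of $\hat H$ |
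|---|---|---|
| $L_k(q)$ | $r_k$, $r_{k-1}$ | $GL_1(q^k).k$, $k$ prime |
| $U_{2m}(q)$ | $r_{4m-2}$; $r_{2m}$ ($m$ even) or $r_m$ ($m$ odd) | $L_3(4)<U_4(3)$; $M_{22}<U_6(2)$ |
| $PSp_{2m}(q)$ | $r_{2m}$; also $r_m$ if $m$ is odd and $q$ is even | $Sp_{2a}(q^b).b$; $O^-_{2m}(q)$, $m$ even; $Sz(q)$; $G_2(q)$; $L_2(13)<PSp_6(3)$; $L_2(17)<Sp_8(2)$ |
| $\Omega_{2m+1}(q)$, $m\ge3$ | $r_{2m}$; also $r_m$ if $m$ is odd | $N_1^-$, $m$ even; $G_2(q)$ |
| $P\Omega^-_{2m}(q)$, $m\ge4$ | $r_{2m}$, $r_{2m-2}$ | none |
| $P\Omega^+_{2m}(q)$, $m\ge4$ | $r_{2m-2}$; $r_m$ ($m$ odd) or $r_{m-1}$ ($m$ even) | $N_1$, $m$ even (up to triality) |

For each chosen prime, the Sylow subgroup is cyclic and is generated by a regular semisimple element. Its normalizer in $G^*$ is toral. Here we use that $G^*$ contains no triality automorphism, by the tables.

Suppose a chosen prime does not divide $|H|$, so that it is tame. It is very tame in each of the following cases:

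- $q$ is even;
- $q$ is odd and either $T$ is symplectic or $G^*\le P\Gamma L_k(q)$, since then the normalizer is metacyclic;
- $T=\Omega_7(3)$, since then the Sylow 2-subgroups of the normalizer have order at most 8.

For linear groups with $k$ and $q$ odd, the tables force $G^*\le P\Gamma L_k(q)$. All other cases are covered by Lemma 6.6.

So we may assume that every chosen prime divides $|H|$, and that $\hat H$ appears in the last column.

### 7.3. Linear and unitary groups

Let $\hat H$ have type $GL_1(q^k).k$, so that $H$ is solvable.

For $k\ge5$, (F2) gives $M\ge SL_{k-1}(q)$ or $T=L_5(2)$. In the first case, $r_{k-1}$ (or 31 for $L_7(2)$) divides $|M|$ and is very tame. In the second, $P_2$ is regular.

For $k=3$, we have $r_2\nmid|H|$ unless $q$ is prime or $q=8$. If $q=p\ge5$, then $p$ is very tame. If $q=8$, then 7 is very tame, with $N_M(S)/S\le S_3\times C_6$. If $q=3$, then $T$ has the regular subgroup $A\Gamma L_1(9)$.

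For $U_6(2)$ we have $d=2^83^4$, so $M$ is solvable. This is excluded by (F2).

For $U_4(3)$ we have $d=162$ and $G\le T.2^2$, where $T.2^2$ has point stabilizer $L_3(4){:}2^2$. In Atlas notation, $T$ and the two cosets of type $2_3$ each contain a single class of involutions. These classes meet the stabilizer. So Lemma 2.3(a) forces $G\ge T.2_1$, which has a regular subgroup $3^4{:}2$.

### 7.4. Symplectic and orthogonal groups

In the remaining cases $H\cap T=\hat H\cap T$, with two exceptions given below. Indeed, suppose $G$ acts semilinearly and $\hat H$ is the stabilizer of a point, a quadratic form or a field structure. The elements of the chosen prime orders in $H\cap T$ determine this object uniquely. So $H$ preserves it, and maximality gives the equality. The other cases have dimension at most 8 and can be read from [BHR, Chapter 8].

The two exceptions are as follows.

- *$T=Sp_4(q)$ with $q$ even, and $H\cap T=(q^2+1){:}4$.* Here $d=q^4(q^2-1)^2/4$. Divisibility by $(q+1)^2$ forces $A\cap T\cong SL_2(q)\wr S_2$. Then $|A|\le2fq^2(q^2-1)^2\le d$, so $M$ is regular.
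- *$T=P\Omega_8^+(q)$ with $q\ge3$, and $H\cap T=G_2(q)$.* Here $d=q^6(q^4-1)^2/(2,q-1)^2$. Divisibility by $d$ forces $q=4$ and $A\cap T=L_2(16)^2.2^2$. Again $|A|\le d$.

Proposition 6.1 covers the types $N_1$, $N_1^-$ and $O^-_{2m}(q)$. It also covers $Sp_2(q^2).2<PSp_4(q)$, via the graph automorphism or the isomorphism with $\Omega_5(q)$.

For $H\cap T=G_2(q)$, the spin module embeds $G$ in a group of type (I) with $m=4$, acting on the same set. So $M$ has a regular subgroup, unless $G=Sp_6(4).2$. That group has a regular subgroup $SL_2(16).4$.

Two cases remain.

**The case $H\cap T=Sz(q)$.** Here $q=2^f$ with $f\ge3$ odd, $d=q^2(q+1)(q^2-1)$, and $A\cap T\cong SL_2(q)\wr S_2$. The index $|A:M|$ divides $2(q-1)f$. Every maximal subgroup of $X=SL_2(q)^2$ has index divisible by 4 or by $q+1$. So $X\le M$.

Put $u=(q+1)_3=3f_3$. Then $d_3=u^2$ and $|M|_3<u^3$. Both subgroups in Lemma 2.4 for $r=3$ therefore have 3-part greater than $u$. A normal subgroup of $M$ not containing $X$ centralizes one factor of $X$, so it has 3-part at most $u$. Hence both subgroups contain $X$, and $X$ is removable. But $|X|>d$, a contradiction.

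**The case $T=PSp_{2m}(q)$, $m\ge3$, with $H$ of type $Sp_{2a}(q^b).b$, $L_2(13)$ or $L_2(17)$.** The prime $r=r_{2m-2}$ (or 7 for $Sp_8(2)$) divides $d$ and is good. Put $K=O^{r'}(M)$.

If $q=2$, the Sylow normalizer is $S_3\times((2^{m-1}+1).(2m-2))$ or $S_3\times(7{:}6)$. If $q$ is an odd prime, then $A=P_1$, and the Sylow normalizer in $A$ is an extension of $C_p$ by a subgroup of $\Gamma L_1(p^{2m-2})$. All these groups are very tame. So is the toral normalizer when $A$ has type $O^\pm_{2m}(q)$.

We may therefore assume that $f\ge2$, and that $A=P_1$ or $(A,q,b)=(N_2,4,2)$. With $m=ab$ and $b$ prime,
$$d=\frac1b\,q^{m^2-ma}\prod_{i\le m,\ b\nmid i}(q^{2i}-1).$$

Let $\bar M$ be the image of $M$ in $P\Gamma Sp_{2m-2}(q)$. For $A=P_1$, let $U$ be the unipotent radical and $Z$ its subgroup of transvections. For $A=N_2$, put $U=Z=1$. When $A=P_1$, an element of order $r$ is irreducible on $U/Z$. Hence
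$$|K\cap U|\ge q^{2m-2}\quad\text{or}\quad |M|_p\le q|\bar M|_p.\tag{2}$$
If $a=1$, the first alternative holds, because $q^{(m-1)^2+1}f_p<d_p$.

We have $A=M(A\cap H)$. The image of $A\cap H$ fixes a totally isotropic $(b-1)$-space if $A=P_1$, and a nondegenerate 2-space if $A=N_2$. So $\bar M$ is transitive on all subspaces of that kind. The tables leave three possibilities.

(i) *$\bar M\ge PSp_{2m-2}(q)$.* If $a\ge2$, then $|K|_p\ge q^{(m-1)^2}>d_p$. If $a=1$, then (2) gives $|K|_p\ge q^{m^2-1}>d_p$. Both are impossible.

(ii) *$b=2$, and $\bar M$ lies in a field extension subgroup or, for $m=4$, in a subgroup of type $G_2(q)$.* If $m\ge6$, then $r_{2m-6}$ divides $d$ but not $|M|$. So $m=4$, and transitivity forces $\bar M$ to contain $L_2(q^3)$ or $G_2(q)$.

The first alternative in (2) would give $|K|_p\ge q^9>d_p$. The second gives $d_p\le|M|_p\le q^7f_p$. This forces $q=4$ and $|M|_2=d_2$, with $K$ involving $G_2(4)$. Since $d=8|G_2(4)|$, Lemma 2.3(a) shows that $M/K$ is a 2-group. So $M_\alpha=1$, and $M$ is regular.

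(iii) *$b=m$, $q$ is even, and $\bar M$ lies in a subgroup of type $O^-_{2m-2}(q)$.* Comparing odd parts of orders shows that $(q^{m-1}-1)/(q-1)$ divides $mf$. So $(m,q)=(3,8)$. In this case the comparison gives $|M|_{2'}=d_{2'}$ and $\bar M\ge L_2(64)$.

By (2), $|K|_2\ge8^6=d_2$. Hence $M/K$ has odd degree, and therefore odd order. Again $M_\alpha=1$, and $M$ is regular.

This completes the proof of Theorem 1. ∎
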